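\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ed}{\mathrm{e}}
\newcommand{\id}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{A fast direct scattering method with optimal accuracy\\
for the periodic sine-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a method that computes the whole periodic and antiperiodic spectrum of
the sine-Gordon scattering problem from $N$ samples of a signal. For a
band-limited signal of given period and energy, it finds the infinitely many
eigenvalues, with their multiplicities and to a uniform accuracy $\varepsilon$,
in $N\log^{O(1)}(N/\varepsilon)$ bit operations. Kinks, breathers and radiative
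modes are all covered, with no initial guess and no separation assumption. For a
signal in $H^{s+1}\times H^s$, $s>1/2$, the error is $O(N^{-s/m})$, where $m$ is
the length of the longest Jordan chain and is generically equal to one. If the
field is not constant, no deterministic method using $N$ samples improves this
rate near the given signal. In contrast, for odd topological charge, the usual
product of matrix exponentials has infinitely many spurious eigenvalues, however
fine the grid.
\end{abstract}

\section{Introduction}

The inverse scattering transform splits a solution of an integrable equation into
solitons and radiation. Its first step, direct scattering, has become a tool for
analyzing measured waves~\cite{Osborne}. The sine-Gordon (SG) equation, which
models pendulum chains and Josephson junctions~\cite{Dauxois}, is
integrable~\cite{AKNS}, and its Floquet theory is due to Forest and
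McLaughlin~\cite{Forest}. Its scattering problem is not self-adjoint, and the
eigenvalues accumulate at both zero and infinity~\cite{KW,Klein}.

Early computations of the periodic SG spectrum are found in
Refs.~\cite{Overman,Flesch}, and the real line is treated in Ref.~\cite{DTY}.
Novkoski, Falcon and Pham~\cite{NFP} proposed a simple periodic method, of the
type used in Refs.~\cite{BO,Osborne}. For each value of the spectral parameter
they multiply $N$ matrix exponentials, and they locate eigenvalues by scanning,
root finding and the argument principle. They validate the method on known
solutions, without an error bound. Each trial value costs $O(N)$ operations, so
finding the order of $N$ eigenvalues that the grid resolves costs at least $N^2$.

More is known for the nonlinear Schr\"odinger equation. Wahls and Poor~\cite{WP}
compute its discretized periodic spectrum in $O(N^2)$ operations, and in
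$O(N\log^2N)$ in the defocusing case, where the spectrum is real. Fast schemes
for the transfer matrix have reached order six~\cite{CPW} and
eight~\cite{Medvedev}. Spectral accuracy is available at a quasi-linear cost for
each value of the spectral parameter~\cite{Vaibhav}. Hill's method~\cite{DK}
leads to a dense eigenvalue problem, and its convergence is known on bounded
sets~\cite{JZ}. The computability of periodic Schr\"odinger spectra is studied in
Ref.~\cite{BMR}. To our knowledge, no earlier method gives the complex periodic
spectrum of the SG problem in quasi-linear time, or with an error bound uniform
over all eigenvalues.

Here we obtain both (Theorem~\ref{th:alg}). We also find the exact sensitivity of
the spectrum to the signal (Theorem~\ref{th:stab}), and deduce that the method
has optimal accuracy up to a constant and optimal cost up to logarithms
(Theorem~\ref{th:samples}). Section~\ref{sec:sg} sets up the periodic problem and
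examines the product of exponentials. The new method is built in
Sec.~\ref{sec:method}. We then study how radiative modes, kinks and breathers
respond to a perturbation (Sec.~\ref{sec:modes}) and treat sampled signals
(Sec.~\ref{sec:samples}), before concluding in Sec.~\ref{sec:concl}. Two lemmas
are proved in the appendices.

\section{The sine-Gordon equation with periodic boundary conditions}\label{sec:sg}

\subsection{Signals and spectra}

We consider $\phi_{tt}-\phi_{xx}+\sin\phi=0$ with $\phi(x+L)=\phi(x)+2\pi q$,
where the period $L\ge1$ and the topological charge $q\in\mathbb Z$ are fixed. A
\emph{signal} is the real pair $u=(\phi,v)$, $v=\phi_t$, at one instant. It
belongs to $X^s$, $s\geq0$, if $\phi-2\pi qx/L$ and $v$ lie in the periodic Sobolev
spaces $H^{s+1}$ and $H^s$. Differences of signals are measured by
$\|(\phi,v)\|_s=\|\phi\|_{H^{s+1}}+\|v\|_{H^s}$, so that $X^0$ is the energy space.

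With the standard Hermitian Pauli matrices, the scattering problem of
Ref.~\cite{NFP} is $\Psi_x=T\Psi$, where
\begin{equation}\label{eq:T}
T=\frac{\id}{2}\Big(\lambda\sigma_z+\mu\sigma_\phi+\frac w2\sigma_x\Big),\qquad
\mu=-\frac1{4\lambda},\quad w=\phi_x-v,\quad
\sigma_\phi=\sigma_z\cos\phi+\sigma_y\sin\phi .
\end{equation}
The energy used there is $E=\lambda^2$. We also use the wavenumber
$k=\lambda+\mu$. Let $\Psi(b,a)$ be the transfer matrix from $a$ to $b$ and
$M(\lambda)=\Psi(L,0)$ the monodromy matrix. For $\tau=\pm1$, we write
$\Sigma_\tau(u)$ for the zeros, repeated according to multiplicity, of
\begin{equation}
f(\lambda)=\det(M-\tau)=2-\tau\tr M .
\end{equation}
The pair $\Sigma=(\Sigma_+,\Sigma_-)$ is the spectrum to be computed.

Short waves correspond to $\lambda\to\infty$ or to $\mu\to\infty$, depending on
their direction of travel. We treat both alike by using the metric
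$\rho(\lambda,\lambda')=|\lambda-\lambda'|+|\mu-\mu'|$, and we compare spectra by
\begin{equation}
D(\Sigma,\Sigma')=\max_{\tau=\pm1}\ \inf_{\substack{\chi:\Sigma_\tau\to\Sigma'_\tau\\
\text{bijective}}}\ \sup_{\lambda\in\Sigma_\tau}\rho(\lambda,\chi(\lambda)).
\end{equation}
A small $D$ thus excludes missing eigenvalues, spurious eigenvalues and wrong
multiplicities.

\subsection{Properties of the monodromy matrix}

We recall some standard facts (compare Refs.~\cite{Forest,KW,Klein}).
Conjugation by $\sigma_x$ and the substitution
$\Psi=\ed^{\id\phi\sigma_x/2}\Phi$ give
\begin{equation}\label{eq:sym}
\tr M(-\lambda;u)=\tr M(\lambda;u)=(-1)^q\tr M(\mu;u^*),\qquad u^*=(-\phi,v).
\end{equation}
For real $\lambda$ we have $M\in SU(2)$, and hence
\begin{equation}\label{eq:real}
f(\lambda)=\|M(\lambda)-\tau\|^2\ge0 .
\end{equation}
Since $\Im\lambda$ and $\Im\mu$ have the same sign, the Hermitian part of $T$ has
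norm at most $|\Im k|/2$. This and Duhamel's formula give
\begin{gather}
\|\Psi(b,a)\|\le\ed^{|b-a||\Im k|/2},\label{eq:growth}\\
\|M(\lambda;u')-M(\lambda;u'')\|\le C_L(1+|\mu|)\,\ed^{L|\Im k|/2}\|u'-u''\|_0 .
\label{eq:lip}
\end{gather}
Finally, uniformly in horizontal strips,
\begin{equation}\label{eq:asym}
M(\lambda)-\ed^{\id\lambda L\sigma_z/2}\to0\qquad(|\Re\lambda|\to\infty).
\end{equation}
Indeed, for smooth $u$, the substitution $\Psi=(1-\id w\sigma_y/4\lambda)\Phi$
reduces $T$ to $\id\lambda\sigma_z/2+O(1/\lambda)$. The case $u\in X^0$ follows
from Eq.~\eqref{eq:lip} by density.

We also need an explicit region containing the spectrum. Choose an integer
$A\ge1$ with $\|\phi_x\|_{L^2}+\|v\|_{L^2}\le A$, and set
\begin{equation}
Y=8A^2,\qquad \Lambda=LY .
\end{equation}

\begin{lemma}\label{lem:strip}
If $|\Im k|\ge Y$, then $|f(\lambda)|\ge1/400$.
\end{lemma}

The proof is in Appendix~\ref{app:A}. Note that $|\Im k|<Y$ implies
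$|\Im\lambda|<Y$.

\subsection{The product of exponentials}

The method of Ref.~\cite{NFP} replaces $M$ by
$M_h=\ed^{hT(x_{N-1})}\cdots\ed^{hT(x_0)}$, where $h=L/N$ and $x_j=jh$. Let
$\Sigma^h$ be the resulting spectrum. The following statement concerns
eigenvalues very close to $E=0$, and does not affect those reported in
Ref.~\cite{NFP}.

\begin{proposition}\label{prop:old}
Let $q$ be odd, as for a single kink, and let consecutive samples of $\phi$
differ by less than $\pi$. For every $r<2\pi/L$, infinitely many points of
$\Sigma^h_+$ are at $\rho$-distance at least $r$ from $\Sigma_+(u)$. In
particular, $D(\Sigma^h,\Sigma(u))\ge2\pi/L$.
\end{proposition}

\begin{proof}
Put $\mu=4\pi l/h+z$, with $z$ bounded and the integer $l\to\infty$. The square
of the bracket in Eq.~\eqref{eq:T} is the scalar $\mu^2+O(1)$. Hence
$\ed^{hT(x_j)}\to\exp(\id hz\sigma_{\phi(x_j)}/2)$, and $\tr M_h$ tends locally
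uniformly to a trigonometric polynomial in $z$, equal to $2$ at $z=0$. Its
coefficient of $\ed^{\id Lz/2}$ is the trace of the product of the projections
$(1+\sigma_{\phi(x_j)})/2$, namely
$\pm\prod_j\cos\frac12(\phi(x_{j+1})-\phi(x_j))\ne0$. The limit is therefore not
constant, and by Hurwitz's theorem $\tr M_h=2$ at points $z_l\to0$. On the other
hand, Eqs.~\eqref{eq:sym} and \eqref{eq:asym} give $2-\tr M\to2+2\cos(Lz/2)$,
which has no zero in $|z|<2\pi/L$.
\end{proof}

\section{Direct scattering method}\label{sec:method}

Let $N$ be odd. In this section the signal is \emph{band-limited}:
$\phi-2\pi qx/L$ and $v$ contain only the modes $\ed^{2\pi\id jx/L}$ with
$|j|<N/2$. Any $N$ equispaced samples define exactly one such signal. We
normalize $|\phi(0)|\le\pi$. Here and in the appendices, $C$ and the implied
constants are absolute.

\begin{theorem}\label{th:alg}
Let $0<\varepsilon\le1/2$ and $p=\lceil C_0\Lambda\log_2(N\Lambda/\varepsilon)\rceil$,
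where $C_0$ is a large absolute constant. A deterministic algorithm reads $L$ and
the samples to $p^{O(1)}$ bits, uses $Np^{O(1)}$ bit operations, and returns a
finite description of a spectrum $\widetilde\Sigma$ with
\[
D(\widetilde\Sigma,\Sigma(u))\le\varepsilon .
\]
The description consists of a list of eigenvalues and two polynomials of degree
at most $p$. The $j$th eigenvalue beyond the list is obtained from them, to
accuracy $\varepsilon$, in $(p+\log j)^{O(1)}$ bit operations.
\end{theorem}

We cover the region $|\Im k|<Y$ by patches, find a short formula for $\tr M$ on
each of them, and collect the roots. Let $n=2^G$ be the least power of two with
$n\ge32Np$, and put
\begin{equation}
K=nY,\qquad d=\frac1{NY},\qquad \delta=2^{-p/2}.
\end{equation}
Since $\log n=O(\log(N\Lambda/\varepsilon)+\log C_0)$, for any given $C$ we have
\begin{equation}\label{eq:small}
n^{C\Lambda}2^{-p}\le\delta
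\end{equation}
once $C_0$ is large. The Cauchy--Schwarz inequality, applied to the Fourier sums,
bounds $|w|$ and $|\phi_x|$ by $2A\sqrt N$ for $|\Im x|\le d$. In this strip,
therefore,
\begin{equation}\label{eq:analytic}
|w|\le1/d,\qquad|\Im\phi|\le1,\qquad|\sin\phi|,|\cos\phi|\le2 .
\end{equation}
We divide $[0,L]$ into $n$ cells of length $\ell=L/n\le d/32$. The first $p+2$
Taylor coefficients of $\phi$ and $v$ at all cell endpoints are computed by
$O(p)$ fast Fourier transforms.

\subsection{Product of transfer matrices}\label{sec:product}

We multiply the cell matrices along a binary tree, as in Ref.~\cite{WP}, but we
do not let the polynomial degree grow. Instead, the range of $\lambda$ is halved
whenever the spatial interval is doubled. This is the principle of the butterfly
algorithms for linear oscillatory sums~\cite{MB,CDY}.

\paragraph{Patches.}
For $0\le l\le G$, let $\mathcal J_l$ consist of the maximal intervals among the
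$J=2^iY[j,j+1]\subset[0,K]$ with integers $0\le i\le G-l$ and $j\ge4$. They
partition $[4Y,K]$, and $\mathcal J_{l+1}$ refines $\mathcal J_l$. A maximal
interval with $i<G-l$ has $j\le7$, so $\#\mathcal J_l\le2^l+4G$. The patch of $J$
is the disc of radius $2|J|$ about its midpoint $c$, and nested intervals have
nested discs. At every level we add one more patch, the annulus
$|\lambda|,|\mu|\le5Y$. To \emph{double} a patch means to replace $2|J|$ by
$4|J|$, or $5Y$ by $10Y$. On all doubled patches $|\lambda|,|\mu|\le2K$, and on
doubled discs $|\lambda|\ge4$.

For $F=\sum_jF_j(\lambda-c)^j$ on a disc, we use the norm
$\sum_j\|F_j\|(2|J|)^j$. For $F=F_0+\sum_{j\ge1}(F_j\lambda^j+F_{-j}\mu^j)$ on
the annulus, we use $\sum_j\|F_j\|(5Y)^{|j|}$. These norms dominate the supremum
and are submultiplicative. They do not increase under truncation, or under
re-expansion on a smaller disc. If $\|F\|\le S$ on the doubled patch, Cauchy's
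inequalities show that the norm of $F$ is at most $3S$, and that truncation at
degree $p$ changes $F$ by at most $2^{1-p}S$ in norm.

At level $l$, we store one matrix polynomial of degree $p$ for each pair formed
by a dyadic interval $[a,b]\subset[0,L]$ of length $2^l\ell$ and a patch of level
$l$. It approximates $\Psi(b,a)$. Since $2^l\ell|J|\le\Lambda$,
Eq.~\eqref{eq:growth} bounds the exact matrix by $\ed^{10\Lambda}$ on the doubled
patch. Let $e_l$ be the largest error in norm at level $l$.

\paragraph{Level zero.}
On a cell $[a,a+\ell]$, write $T=\sum_iT_i(x-a)^i$. The Taylor coefficients of
$\Psi(x,a)$ obey
\begin{equation}
\Psi_0=1,\qquad(j+1)\Psi_{j+1}=\sum_{i=0}^jT_i\Psi_{j-i},
\end{equation}
and $\Psi_j$ is a Laurent polynomial of degree at most $j$ in $\lambda$. For
complex $|x-a|\le2\ell$ and $\lambda$ in a doubled patch, Eq.~\eqref{eq:analytic}
gives $\|T\|\le6K$, so that $\|\Psi(x,a)\|\le\ed^{12\Lambda}$. Thus
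$\sum_{j\le p}\Psi_j\ell^j$ is within $\ed^{12\Lambda}2^{-p}$ of $\Psi(a+\ell,a)$
there. We expand this sum on each patch and truncate at degree $p$. Every stored
polynomial is rounded, with an error of at most $2^{-p}$ in norm. For a suitable
$B=\ed^{C\Lambda}$, all exact matrices have norm at most $B$, and
$e_0\le B2^{-p}$.

\paragraph{Higher levels.}
For a pair of level $l+1$, we take the polynomials of the two halves of the
spatial interval on the enclosing patch of level $l$. We re-expand them on the
new patch, multiply, truncate and round. Then
\[
e_{l+1}\le2Be_l+e_l^2+3B2^{-p}.
\]
By induction and Eq.~\eqref{eq:small},
$e_l\le(6B)^{l+1}2^{-p}\le n^{C\Lambda}2^{-p}\le\delta/2$ for all $l\le G$. At
level $G$ we thus know $\tr M$ to within $\delta$ on the annulus, which we call
$\mathcal P_3$, and on the discs $\mathcal P_j$ of the intervals $[jY,(j+1)Y]$,
$4\le j<n$. The total number of pairs is at most
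$\sum_l2^{G-l}(2^l+4G+1)=O(nG)$.

\subsection{Large wavenumbers}\label{sec:tail}

The last patch is $\mathcal P_n=\{|\lambda|\ge K/2,\ |\Im\lambda|\le2Y\}$. There
we use the classical Riccati expansion~\cite{FT}, and control it on shrinking
strips as in Neishtadt's averaging method~\cite{Neishtadt}. With
$\zeta=1/\lambda$, the off-diagonal entries of $T$ are $T_{12}=\beta_+$ and
$T_{21}=\beta_-$, where $\beta_\pm=\id w/4\mp\zeta\sin\phi/8$. Define periodic
functions of $x$ by $\Gamma_0=0$ and
\begin{equation}\label{eq:riccati}
\Gamma_{j+1}=-\id\zeta\Big(\beta_--\partial_x\Gamma_j
+\frac{\id\zeta}4\Gamma_j\cos\phi-\beta_+\Gamma_j^2\Big).
\end{equation}
Let $|\zeta|\le\zeta_0=d/(8p)$. On $\mathcal P_n$ we have $|\zeta|\le\zeta_0/2$.
We claim that, for $0\le j\le p$,
\begin{equation}\label{eq:contr}
|\Gamma_{j+1}-\Gamma_j|\le2^{-j}\frac{|\zeta|}{2d},\qquad|\Gamma_{j+1}|\le\frac18
\qquad\text{on }|\Im x|\le d\Big(1-\frac j{2p}\Big).
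\end{equation}
The case $j=0$ holds because $|\beta_\pm|\le1/(2d)$. From one strip to the next,
Cauchy's inequality bounds $\partial_x$ by $2p/d$. The bound on the difference is
therefore multiplied by at most $|\zeta|(2p/d+1/2+1/(2d))\le1/2$. Summing the
differences gives the second inequality, and the claim follows by induction.

Now put
\[
P=\begin{pmatrix}1&\Gamma_p(x,-\zeta)\\ \Gamma_p(x,\zeta)&1\end{pmatrix},\qquad
\gamma=-\frac\zeta8\cos\phi-\id\beta_+\Gamma_p,\qquad
\vartheta(\zeta)=\int_0^L\gamma(x,\zeta)\,\mathrm dx .
\]
We have $\int_0^L|\gamma|\,\mathrm dx\le LA/4\le\Lambda/32$. The substitution
$\Psi=P\Phi$ gives
\begin{equation}\label{eq:diag}
\Phi_x=\left[\id\begin{pmatrix}\frac\lambda2+\gamma(x,\zeta)&0\\
0&-\frac\lambda2+\gamma(x,-\zeta)\end{pmatrix}
+P^{-1}\begin{pmatrix}0&r(x,-\zeta)\\ r(x,\zeta)&0\end{pmatrix}\right]\Phi,
\end{equation}
where $r=\id\lambda(\Gamma_{p+1}-\Gamma_p)$, so that $|r|\le2^{-p}/d$ by
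Eq.~\eqref{eq:contr}. The trace of the bracket is $-\partial_x\log\det P$, and
its integral vanishes because $P$ is periodic and $|\det P-1|\le1/64$. Hence
$\vartheta(\zeta)+\vartheta(-\zeta)=O(2^{-p}L/d)$. On $\mathcal P_n$, the
propagators of the diagonal part are bounded by $\ed^{C\Lambda}$, so Duhamel's
formula gives
\[
\tr M=\ed^{\id\lambda L/2+\id\vartheta(\zeta)}
+\ed^{-\id\lambda L/2+\id\vartheta(-\zeta)}+O(\ed^{C\Lambda}2^{-p}L/d).
\]

To compute $\vartheta$, we run Eq.~\eqref{eq:riccati} on each cell in power
series of $(x-a,\zeta)$, dropping terms of total degree above $p$. Since
$\zeta\partial_x$ preserves the total degree, this yields the exact Taylor
polynomial of $\gamma$. As $|\gamma|\le1/d$ for $|x-a|\le d/2$ and
$|\zeta|\le\zeta_0$, its error on the cell is $O(p2^{-p}/d)$ for
$|\zeta|\le\zeta_0/2$. We integrate, sum over the cells, and call $\Theta(\zeta)$
the odd part of the resulting polynomial. Since $L/d=N\Lambda\le n$,
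Eq.~\eqref{eq:small} gives
\begin{equation}
\big|\tr M-2\cos\big(\lambda L/2+\Theta(1/\lambda)\big)\big|\le\delta
\qquad\text{on }\mathcal P_n .
\end{equation}

The roots of the corresponding approximation of $f$ solve
\begin{equation}\label{eq:tail}
\lambda=\frac2L\big(\pi j-\Theta(1/\lambda)\big),\qquad(-1)^j=\tau .
\end{equation}
The function $2\Theta(1/\lambda)/L$ is bounded by $Y/8$ for $|\lambda|\ge K/2$,
so its derivative is at most $1/(2n)$ for $|\lambda|\ge3K/4$. For each $j$ with
$2\pi j/L\ge K-Y$, the right-hand side of Eq.~\eqref{eq:tail} is thus a
contraction of the disc $|\lambda-2\pi j/L|\le Y/8$. Its fixed point is a double
root, and $O(p)$ iterations give it to accuracy $\delta$. All roots with
$\Re\lambda>0$ and $|\lambda|\ge K-1$ arise in this way.

\subsection{Locating the eigenvalues}

Fix $\tau$. On each patch $\mathcal P_j$, $3\le j\le n$, we now have a function
$f_j$ with $|f-f_j|\le\delta$. We repeat the construction for $u^*$ and the sign
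$(-1)^q\tau$. By Eq.~\eqref{eq:sym}, this covers large $\mu$, and the left
half-plane is covered by reflection. The following lemma, proved in
Appendix~\ref{app:B}, replaces any assumption on the separation of eigenvalues.

\begin{lemma}\label{lem:comp}
Every connected component of $U=\{\lambda:|f(\lambda)|<2\delta\}$ lies in
$|\Im k|<Y$ and has $\rho$-diameter at most $\varepsilon'=\varepsilon/(100p)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:alg}]
The roots of a polynomial with Gaussian rational coefficients can be computed,
with multiplicities, in a number of bit operations polynomial in the degree, the
length of the coefficients and the number of digits required~\cite{Pan}. We
compute the roots of $f_j$, $j<n$, to within $\varepsilon'/(CY^2)$, which gives
$\rho$-accuracy $\varepsilon'$ on the patches.

Since the patches overlap, we must avoid counting a root twice. For
$4\le j\le n$, the function $f_{j-1}$ has at most $2p$ roots. We can therefore
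choose $R_j\in[jY,jY+1]$ at distance at least $1/(5p)$ from the moduli of their
computed values. We choose radii $R_j^*$ in the same way for the variable $\mu$.
With $R_{n+1}=\infty$, define the zones
\[
Z_3=\{|\lambda|<R_4,\ |\mu|<R_4^*\},\qquad
Z_j=\{R_j<|\lambda|<R_{j+1},\ \Re\lambda>0,\ |\Im\lambda|<Y+1\}\quad(j\ge4),
\]
together with the analogous zones in $\mu$ and the reflections of both families.
The $\rho$-neighborhood of radius $1$ of $Z_j$ lies in $\mathcal P_j$. For the
discs, this holds because $Z_j$ is within $1.4Y$ of the center and $Y\ge8$. We
define $\widetilde\Sigma_\tau$ by keeping, in each zone, the computed roots of
its own function $f_j$. The solutions of Eq.~\eqref{eq:tail} with $2\pi j/L>K+Y$
all belong to $Z_n$ and are left implicit. Only $O(\Lambda)$ others need to be
computed.

A component of $U$ at distance less than $1/2$ from $Z_j$ lies, with its closure,
in $\mathcal P_j$. On its boundary, $|f|=2\delta>|f-f_j|$. By Rouch\'e's theorem,
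$f$ and $f_j$ have equally many zeros in it, and by the minimum modulus principle
they have at least one. It follows that $U$ has no point with
$\big||\lambda|-R_j\big|\le2\varepsilon'$. Otherwise, a computed root of
$f_{j-1}$ would have modulus within $4\varepsilon'<1/(5p)$ of $R_j$. The same
holds for $R_j^*$. Each component therefore lies in exactly one zone, and so do
the computed values of the roots it contains. Conversely, a root that we keep is
within $\varepsilon'$ of a zero of $f_j$ in $\mathcal P_j$, and such a zero
belongs to $U$. Matching the zeros in each component gives
$D(\widetilde\Sigma,\Sigma(u))\le2\varepsilon'\le\varepsilon$.

It remains to count operations. The outputs of each cell computation in
Secs.~\ref{sec:product} and \ref{sec:tail} are polynomials of degree $p^{O(1)}$
in $p^{O(1)}$ inputs, with coefficients and inputs bounded by $2^{p^{O(1)}}$.
Words of $p^{O(1)}$ bits therefore give them to accuracy $2^{-p}/n$, at a cost
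$p^{O(1)}$. The same holds for each product in the tree, and the propagation of
rounding errors along the tree is included in $e_l$. There are $O(nG)$ such
steps, $O(p)$ Fourier transforms of length $O(n)$, and $O(n)$ root-finding
problems of degree at most $2p$. As $n\le64Np$ and $G\le p$, the total is
$Np^{O(1)}$.
\end{proof}

\section{Radiative modes, kinks and breathers}\label{sec:modes}

A measured signal is not band-limited, so we need to know how $\Sigma$ depends on
$u$. In this section and the next, constants may depend on $u$, $L$ and $s$. The
\emph{index} of an eigenvalue is the order of the pole of $(M-\tau)^{-1}$ there,
that is, the length of its longest Jordan chain. Let $m(u)$ be the largest index.
It can exceed one. For $\phi=0$ and $v=2$, we have
$\tr M=2\cos(L(\lambda-\mu)/2)$, and $\lambda=\id/2$ is a double periodic
eigenvalue with $M\ne1$, hence of index two.

\subsection{Radiative modes}

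At large wavenumber, the eigenvalues come in pairs that merge
asymptotically~\cite{KW,Klein}. An error $\eta$ on the trace alone could move
them by $\sqrt\eta$. For real signals, Eq.~\eqref{eq:real} prevents this loss.

\begin{proposition}\label{prop:rad}
For $u\in X^0$, there are constants $R$, $C$ and a neighborhood $\mathcal U$ of
$u$ in $X^0$ such that the following holds for all $u',u''\in\mathcal U$. No
eigenvalue lies on the boundary of the annulus $|\lambda|,|\mu|\le R$. The
eigenvalues outside it have index one, and those of $u'$ and $u''$ can be matched
within $\rho$-distance $C\|u'-u''\|_0$. In particular, $m(u)$ is finite.
\end{proposition}

\begin{proof}
Fix $A$ valid near $u$. By Eq.~\eqref{eq:sym} and Lemma~\ref{lem:strip}, it
suffices to consider $|\lambda|\ge R$, $\Re\lambda>0$, $|\Im\lambda|\le Y$. Take
for $R$ a large odd multiple of $\pi/L$, and take $\mathcal U$ small. By
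Eqs.~\eqref{eq:lip} and \eqref{eq:asym}, $f=f(\cdot\,;u')$ is then as close as we
wish to $2-2\tau\cos(\lambda L/2)$. Hence $f$ has exactly two zeros in each disc
$|\lambda-2\pi j/L|<1/L$ with $(-1)^j=\tau$, and is bounded away from zero
elsewhere. By Eq.~\eqref{eq:real}, these zeros have the form
$\lambda_\pm=a\pm\id b$, with $a$ real and $b\ge0$.

On the concentric disc of radius $2/L$, the modulus of
$f/((\lambda-\lambda_+)(\lambda-\lambda_-))$ is bounded above and below,
uniformly in $j$ and $u'$. This holds on the boundary, and extends inside because
the quotient has no zeros. Now Eq.~\eqref{eq:real} gives
$\|M(a)-\tau\|=f(a)^{1/2}\le Cb$. As $\partial_\lambda M$ is bounded, we get
$\|M(\lambda)-\tau\|\le C\max_\pm|\lambda-\lambda_\pm|$, and so
\[
\|(M-\tau)^{-1}\|=\frac{\|M-\tau\|}{|f|}\le\frac C{\min_\pm|\lambda-\lambda_\pm|}.
\]
The index is thus one. Let $M_t=(1-t)M(\cdot\,;u')+tM(\cdot\,;u'')$ for
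$0\le t\le1$. By Eq.~\eqref{eq:lip}, $M_t-\tau$ is invertible in our disc, except
within $C\|u'-u''\|_0$ of $\lambda_+$ or $\lambda_-$. In each component of this
exceptional set, the number of zeros of $\det(M_t-\tau)$ does not depend on $t$.
This gives the matching.
\end{proof}

\subsection{Kinks and breathers}

Finitely many eigenvalues remain, including those of the kinks and breathers. For
a single eigenvalue, the exponent $1/m$ is familiar from perturbation
theory~\cite{Kato}. We show that it governs the whole spectrum, and that real
perturbations of $\phi_t$ alone attain it. Generic multiplicities for the
Zakharov--Shabat operator were determined in Ref.~\cite{KLT}.

\begin{theorem}\label{th:stab}
Let $u=(\phi,v)\in X^0$ and $m=m(u)$.
\begin{enumerate}
\item[(i)] For $u'$ near $u$, we have $D(\Sigma(u'),\Sigma(u))\le C\|u'-u\|_0^{1/m}$.
\item[(ii)] If $\phi$ is not constant, there are an interval $I$ and $c>0$ such that
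\[
D\big(\Sigma(\phi,v+g),\Sigma(u)\big)\ge c\Big(\int_Ig\,\mathrm dx\Big)^{1/m}
\]
for all $g\ge0$ supported in $I$ and small enough in $L^2$.
\item[(iii)] Each $X^s$ has an open dense subset on which $m=1$ and, locally,
$D(\Sigma(u'),\Sigma(u''))\le C\|u'-u''\|_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) In the annulus of Proposition~\ref{prop:rad}, $(M-\tau)^{-1}$ has finitely
many poles, of order at most $m$. By Eq.~\eqref{eq:lip}, the linear homotopy from
$M(\cdot\,;u)-\tau$ to $M(\cdot\,;u')-\tau$ is invertible outside discs of radius
$C\|u'-u\|_0^{1/m}$ about them. Each disc keeps its number of zeros.
Proposition~\ref{prop:rad} handles the other eigenvalues.

(ii) Let $\lambda_0\in\Sigma_\tau(u)$ have index $m$ and multiplicity $\nu$. Put
$z=\lambda-\lambda_0$ and $M-\tau=z^\kappa X(\lambda)$, with $X(\lambda_0)\ne0$.
From $f=z^{2\kappa}\det X$ and $(M-\tau)^{-1}=z^\kappa\adj X/f$, we find
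$\nu=\kappa+m$ and $\kappa\le m$.

Let $\eta=\int g$ and $\Psi=\Psi(x,0)$ at $\lambda_0$. The perturbed monodromy
matrix is $M+W$, where $W=O(\eta)$ near $\lambda_0$ and
\[
W(\lambda_0)=-\frac\id4M(\lambda_0)\int g\,\Psi^{-1}\sigma_x\Psi\,\mathrm dx+O(\eta^2).
\]
The perturbed determinant is
\begin{equation}\label{eq:fg}
f_g=f+z^\kappa\tr\big((\adj X)W\big)+\det W .
\end{equation}
Let $\Delta$ be the distance to be estimated, which is small by (i). On a fixed
small disc about $\lambda_0$, the function $f_g$ is bounded and has $\nu$ zeros,
all within $\Delta$ of $\lambda_0$. Factoring them out shows that its coefficient
of $z^j$ is $O(\Delta^{\nu-j})$ for $j\le\nu$.

Suppose first that $\kappa=m$. The constant term of Eq.~\eqref{eq:fg} gives
$\det W(\lambda_0)=O(\Delta^{2m})$. The matrix $\Psi^{-1}\sigma_x\Psi$ is
continuous and has determinant $-1$. If $I$ is short, then
$|\det W(\lambda_0)|\ge c\eta^2$, and the claim follows.

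Suppose now that $\kappa<m$, and let $H=\adj X(\lambda_0)\ne0$. Then $\det H=0$
because $\nu>2\kappa$. Also $\tr H=0$, because $\tr(M-\tau)=-\tau f$ vanishes to
order $\nu>\kappa$. Finally $HM(\lambda_0)=\tau H$, because
$(\adj X)(M-\tau)=z^\kappa\det X$. With $H(x)=\Psi H\Psi^{-1}$, the coefficient
of $z^\kappa$ in Eq.~\eqref{eq:fg} gives
\[
\int g\,\tr\big(H(x)\sigma_x\big)\,\mathrm dx=O(\Delta^m+\eta^2).
\]
It suffices to show that $\tr(H(x)\sigma_x)$ is nonzero at some point, and to
take a short interval $I$ around it. If it vanished identically, the nonzero
nilpotent matrix $H(x)$ would be $b(x)(\sigma_z\pm\id\sigma_y)$, with $b(x)\ne0$
and a fixed sign. The $\sigma_x$ component of $\partial_xH=[T,H]$ would then read
$0=\pm\id b(\lambda_0+\mu_0\ed^{\pm\id\phi})$, and $\phi$ would be constant.

(iii) Every nonempty open subset of $X^s$ contains a ball in which $\phi$ is
never constant and Proposition~\ref{prop:rad} applies. On this ball, the total
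multiplicity in the annulus is constant. Choose $u^\circ$ in the ball with the
largest number of distinct eigenvalues in the annulus. For signals near
$u^\circ$, a small circle about each of these eigenvalues still encloses at least
one eigenvalue, hence exactly one by maximality. If its multiplicity is $\nu$, it
equals $(2\pi\id\nu)^{-1}\oint\lambda\,\partial_\lambda f/f\,\mathrm d\lambda$,
which is Lipschitz for $\|\cdot\|_0$ by Eq.~\eqref{eq:lip}. With
Proposition~\ref{prop:rad}, this proves the Lipschitz bound near $u^\circ$.
Applying (ii) to small multiples of a smooth function $g$ then forces $m=1$ at
every point of this neighborhood.
\end{proof}

\section{Sampled signals}\label{sec:samples}

Given $N$ equispaced samples of a general signal, we apply the method of
Sec.~\ref{sec:method} to their band-limited interpolant, a standard choice also
made in Ref.~\cite{CPW}. Optimality has to be stated over a class of signals,
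since a method could be tailored to a single one. We use the local class
\[
\mathcal V_N=\{u':\ \|u'-u\|_s\le1,\ \|u'-u\|_0\le N^{-s}\}.
\]

\begin{theorem}\label{th:samples}
Let $s>1/2$, $u\in X^s$, $m=m(u)$, and let $N$ be large and odd. Errors are
measured by $D$.
\begin{enumerate}
\item[(i)] With $\varepsilon=N^{-s}$, the method uses $N(\log N)^{O(1)}$ bit
operations and has error at most $CN^{-s/m}$ on every signal of $\mathcal V_N$,
in particular on $u$.
\item[(ii)] If $\phi$ is not constant, every deterministic method that reads the
signal at $N$ points, even chosen adaptively, has error at least $cN^{-s/m}$ on
some signal of $\mathcal V_N$.
\item[(iii)] For $u$ in an open dense subset of $X^s$, both statements hold with
$m=1$ and with $\mathcal V_N$ replaced by a fixed small ball of $X^s$ about $u$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Trigonometric interpolation satisfies
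$\|g-I_Ng\|_{H^r}\le CN^{r-\alpha}\|g\|_{H^\alpha}$ for $0\le r\le\alpha$ and
$\alpha>1/2$~\cite[Ch.~11]{Kress}. The interpolant $u'_N$ of $u'\in\mathcal V_N$
therefore obeys $\|u'_N-u\|_0\le CN^{-s}$, and $A$ stays bounded. By
Theorem~\ref{th:stab}(i), both $\Sigma(u')$ and $\Sigma(u'_N)$ are within
$CN^{-s/m}$ of $\Sigma(u)$. Theorem~\ref{th:alg} concludes.

(ii) We use the bump argument of information-based complexity, which was applied
to a Sturm--Liouville eigenvalue in Ref.~\cite{PW}. Run the method on $u$, and
cut the interval $I$ of Theorem~\ref{th:stab}(ii) into $2N$ equal parts. At least
$N$ of them have no sampling point in their interior. Inside each of these, place
a rescaled copy of a fixed smooth nonnegative bump, of height $aN^{-s}$, and let
$g$ be the sum. Then $\|g\|_{H^j}\le CaN^{j-s}$ for each integer $j\ge0$, and
$\|g\|_{H^s}\le Ca$ by interpolation. For a small fixed $a>0$, we have
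$(\phi,v+g)\in\mathcal V_N$ and $\int g\ge cN^{-s}$. The method returns the same
answer for this signal and for $u$, while their spectra are at least $cN^{-s/m}$
apart.

(iii) Take $u$ in the set constructed for Theorem~\ref{th:stab}(iii). The
operators $I_N$ are uniformly bounded on $H^s$ and $H^{s+1}$, and converge
strongly to the identity. If the ball is small and $N$ is large, $u'$ and $u'_N$
thus lie in the neighborhood where $\Sigma$ is Lipschitz, and
$\|u'-u'_N\|_0\le CN^{-s}$. This gives the upper bound. The proof of (ii), with a
smaller $a$, gives the lower bound.
\end{proof}

For analytic signals, such as periodic trains of kinks, the interpolation error
is $O(\ed^{-cN})$. Theorems~\ref{th:alg} and \ref{th:stab}(i) then give the whole
spectrum to accuracy $\varepsilon$ from $O(\log(1/\varepsilon))$ samples, in
$\log^{O(1)}(1/\varepsilon)$ bit operations. The same theorems cover noise.
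Errors of size $\eta$ on the samples change the interpolant by $O(N\eta)$ in
$\|\cdot\|_0$, and add at most $C(N\eta)^{1/m}$ to the error bound when $N\eta$
is small.

\section{Conclusion}\label{sec:concl}

The periodic and antiperiodic SG spectrum can be computed in full, at a cost
quasi-linear in the number of samples and with an error that is uniform up to
both accumulation points. The rate of convergence is the best that the samples
allow. Kinks, breathers and radiative modes come out of a single procedure, with
no scan of the complex plane.

Our results are theoretical, and the method has not been implemented. We have not
optimized the constants or the power of the logarithm. The bound on the cost also
grows polynomially with $LA^2$. Removing this growth would be the natural next
step towards the analysis of long soliton gases.

\appendix
\section{}\label{app:A}

We prove Lemma~\ref{lem:strip}. By Eq.~\eqref{eq:sym}, we may assume
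$y=\Im\lambda\ge4A^2$. Then $V=T-\id\lambda\sigma_z/2$ satisfies
$\|V\|\le(1+|w|)/4$. Given $\xi\in\mathbb C^2$, let $\psi=\Psi(x,0)\xi$ on
$[0,L)$, and extend it by $\psi(x+L)=\tau\psi(x)$. This bounded function solves
$\psi_x-\id\lambda\sigma_z\psi/2=V\psi$, apart from jumps of size
$|(M-\tau)\xi|$ at the points of $L\mathbb Z$. The bounded Green's function of
the left-hand side has norm $\ed^{-y|x|/2}$.

Cut the line into intervals of length $2/y\le L$, starting from $x$. On each of
them $\int|w|\le A\sqrt{2/y}$. Therefore
\[
\int_{\mathbb R}\ed^{-y|x-t|/2}\|V(t)\|\,\mathrm dt
\le\frac1y+\frac{A\sqrt{2/y}}{2(1-\ed^{-1})}\le0.85,\qquad
\sum_{j\in\mathbb Z}\ed^{-y|x-jL|/2}\le3 .
\]
It follows that $\sup|\psi|\le0.85\sup|\psi|+3|(M-\tau)\xi|$, so
$|\xi|\le20|(M-\tau)\xi|$. Both singular values of $M-\tau$ are thus at least
$1/20$, and $|f|\ge1/400$.\qed

\section{}\label{app:B}

We prove Lemma~\ref{lem:comp}. Its first assertion follows from
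Lemma~\ref{lem:strip}. The product $F=f(\lambda)f(\mu)$ is invariant under
$\lambda\leftrightarrow\mu$, so it is an entire function of $k$. By
Eq.~\eqref{eq:growth} and Lemma~\ref{lem:strip}, we have
$|F|\le16\ed^{L|\Im k|}$ everywhere, $|F|\ge400^{-2}$ on the line $\Im k=Y$, and
$|F|\le8\delta\ed^{\Lambda/2}$ on $U$.

Fix a point $\lambda_0$ of a component, with wavenumber $k_0$, and let
$c=\Re k_0+\id Y$. On $|k-c|\le16Y$ we have $|F|\le\ed^{C\Lambda}$. By Jensen's
formula, $F$ has $\nu\le C_1\Lambda$ zeros $k_i$ in $|k-c|\le8Y$. Write
\[
F(k)=g(k)\prod_{i=1}^\nu\frac{k-k_i}{8Y}.
\]
Each factor has modulus at least $1$ on $|k-c|=16Y$ and at most $1$ at $c$. Hence
$|g|\le\ed^{C\Lambda}$ in the large disc, and $|g(c)|\ge400^{-2}$. Since $g$ has
no zero in $|k-c|\le8Y$, Harnack's inequality for $C\Lambda-\log|g|$ gives
$|g|\ge\ed^{-C'\Lambda}$ on $|k-c|\le4Y$. This disc contains the disc
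$|k-k_0|\le2Y$. At a point of $U$ with $|k-k_0|\le2Y$, we thus have
\[
\min_i|k-k_i|\le t:=8Y\big(\ed^{C\Lambda}\delta\big)^{1/(C_1\Lambda)}
\le CY\Big(\frac{\varepsilon}{N\Lambda}\Big)^{C_0/(2C_1)}.
\]
Put $t'=2C_1\Lambda t$. For large $C_0$, we have
$18\sqrt{t'}\le\varepsilon'<1$. On the component, the values of $|k-k_0|$ fill an
interval starting at $0$. Those not exceeding $2Y$ are covered by $\nu$ intervals
of length $2t$. Hence $|k-k_0|\le t'$ on the whole component.

It remains to return to $\lambda$. The frequency $\omega=\lambda-\mu$ satisfies
$\omega^2=k^2+1$, so that
\begin{equation}\label{eq:omega}
|\omega^2-\omega_0^2|\le t'(2|\omega_0|+3)
\end{equation}
on the component. If $|\omega_0|\le3\sqrt{t'}$, this gives $|\omega|^2\le18t'$
and $|\omega-\omega_0|\le8\sqrt{t'}$. Otherwise, on the circle
$|\omega-\omega_0|=3\sqrt{t'}$, we have
$|\omega^2-\omega_0^2|>3\sqrt{t'}|\omega_0|>t'(2|\omega_0|+3)$. By
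Eq.~\eqref{eq:omega} and connectedness, $\omega$ stays inside this circle. In
both cases
$\rho(\lambda,\lambda_0)\le|k-k_0|+|\omega-\omega_0|\le9\sqrt{t'}$, and the
diameter is at most $\varepsilon'$.\qed

\end{document}
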